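\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\title{Extensive flat-band surface states at arbitrarily weak anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-band model of a nodal line semimetal is known to turn into an insulator, with a zero-energy flat band over the whole surface Brillouin zone, when $J+2t<1$. Here $J$ is the on-site energy and $t$ the in-plane hopping, in units of the interlayer hopping. We prove that changing only the signs of the in-plane hoppings, in one explicit pattern, extends this phase to all $J<1$, $t<1$. Time-reversal symmetry is preserved, and the flat band is isolated by a gap for which we give a lower bound. The result is optimal, since no choice of signs or complex phases gives a larger region. Among patterns that repeat with $q$ cells, the largest region is exactly $J^q+2t^q<1$, and a suitably oriented uniform flux attains it. Even random signs give one surface state per surface cell for $J^2+2t^2<1$.
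\end{abstract}

In a topological nodal line semimetal with sublattice symmetry, zero-energy surface states fill the part of the surface Brillouin zone (BZ) bounded by the projected nodal lines \cite{Burkov}. Such flat bands have been proposed as a route to surface superconductivity with a high critical temperature \cite{Kopnin}, so one would like them to be as large as possible. Nandi and Dasgupta \cite{ND} studied the Hamiltonian
\be
{\cal H}_{\vec k}=(J-t\cos k_x-t\cos k_y-\cos k_z)\,\sigma_z+(t\sin k_x+t\sin k_y+\sin k_z)\,\sigma_x \label{H0}
\ee
and found that the flat band covers the entire surface BZ for $J+2t<1$, their Phase I. This model is equivalent to an anisotropic diamond lattice, for which Takahashi and Murakami \cite{TM} had obtained the same condition. The condition is demanding, because the interlayer bond must exceed the other three bonds put together.

In two dimensions, flux is known to relax the corresponding condition. On the honeycomb lattice with bonds $1,t,t$ and uniform flux $2\pi p/q$, Esaki, Sato, Kohmoto and Halperin \cite{Esaki} found a gap and a full flat edge band for $2t^q<1$. For $q>2$ this requires broken time-reversal symmetry. The real case $q=2$ also occurs in Kitaev's honeycomb model \cite{Pachos}, and a numerical survey of other sign patterns found none that does better \cite{Lahtinen}. We are not aware of a corresponding result in three dimensions, or of a determination of the best possible pattern in either dimension.

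In this article we optimise over all signs and phases of the bonds of Eq.~(\ref{H0}), keeping their magnitudes and their range. Label the cells by $\vec r=(x,y,n)$, where $n$ is the layer, and put $\vec e_1=(0,0,1)$, $\vec e_2=(1,0,1)$, $\vec e_3=(0,1,1)$. The Hamiltonian is
\be
{\cal H}=\sum_{\vec r}\Big[-b^\dagger_{\vec r}\,a_{\vec r}+\sum_{j=1}^3 t_j\,u_j(\vec r)\,b^\dagger_{\vec r+\vec e_j}a_{\vec r}\Big]+{\rm h.c.},\qquad |u_j(\vec r)|=1 . \label{H}
\ee
Eq.~(\ref{H0}) is the case $(t_1,t_2,t_3)=(J,t,t)$ with $(u_1,u_2,u_3)=(1,-1,-1)$. We allow any $t_j\ge0$ and write
\be
R_q=(t_1^q+t_2^q+t_3^q)^{1/q},\qquad R_\infty=\max(t_1,t_2,t_3).
\ee
A semi-infinite sample has $a$ sites for $n\ge0$ and $b$ sites for $n\ge1$. We call its flat band {\em complete} if, for every site of the top layer, there is a normalisable zero-energy state that is non-zero on that site and vanishes on the rest of the layer. There is then one state per surface cell. This is the real-space form of covering the entire BZ \cite{TM}, and it makes sense without translation symmetry.

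The central construction is the sign pattern
\be
u_1=1,\qquad u_2=s(n-y,x),\qquad u_3=s(n,y),\qquad
s(n,x)=\prod_{\substack{L=1,2,4,8,\ldots\\ L<P,\ \ L\,|\,3x+1}}(-1)^{\lfloor n/L\rfloor}. \label{signs}
\ee
Here $P$ is one of $2,4,8,\ldots$, or $\infty$. The product is always finite, because $3x+1\neq0$. For finite $P$ the pattern has period $P$. Our results are the following.

\medskip\noindent
(A) {\em With the signs (\ref{signs}), the flat band is complete whenever $R_P<1$, and all other states have}
\be
|E|\ \ge\ \tfrac23\,(1-R_P)^5 . \label{gap}
\ee
{\em In particular, the single pattern $P=\infty$ works for all $J<1$, $t<1$.}

\medskip\noindent
(B) {\em For arbitrary phases $u_j(\vec r)$, a complete flat band requires $R_\infty<1$. If the phases are periodic, with $q$ cells in the enlarged unit cell, it requires $R_q<1$.}

\medskip\noindent
(C) {\em The bound $R_q<1$ is attained for every $q$. With the uniform flux}
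\be
u_1=1,\qquad u_2=u_3=e^{i\phi(n-y)}, \label{flux}
\ee
{\em and $\phi=2\pi p/q$ in lowest terms, the flat band is complete if and only if $R_q<1$. For irrational $\phi/2\pi$ it is complete if and only if $R_\infty<1$. In both cases it is then isolated by a gap.}

\medskip\noindent
(D) {\em If the $u_j(\vec r)$ are independent unbiased random signs, the flat band is complete with probability one whenever $R_2<1$.}

\medskip\noindent
The condition of Refs.~\cite{ND,TM} is the case $q=1$. By (A) and (B), it is enough that the interlayer bond be the strongest one, by however small a margin, and nothing less will do. The proofs are completed in the Appendix.

\bigskip
{\bf Motivations for the Hamiltonian:} (i) In the eigenbasis of $\sigma_y$, Eq.~(\ref{H0}) is off-diagonal, with the element $J-te^{ik_x}-te^{ik_y}-e^{ik_z}$. Call the two basis states $a$ and $b$, shift the labels of the $b$ sites by one layer, and reverse the X and Y axes. This gives Eq.~(\ref{H}) with constant phases. The slab of Ref.~\cite{ND} has $a$ sites for $0\le n<L_z$ and $b$ sites for $0<n\le L_z$.

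(ii) A phase on the bond $b^\dagger_{\vec r}a_{\vec r}$ can be absorbed into $b_{\vec r}$ without changing the periodicity. Hence Eq.~(\ref{H}) covers every assignment of phases to the four bonds.

(iii) In the original basis, Eq.~(\ref{signs}) replaces $t$ by $-t$ on some in-plane links. The on-site energy and the interlayer hopping are untouched. Couplings of prescribed sign have been built in mechanical and microwave lattices \cite{SG,Peterson}.

\bigskip
{\bf Symmetries of the Hamiltonian:} Every bond joins an $a$ site to a $b$ site, so sublattice symmetry holds for all $u_j(\vec r)$. For the signs (\ref{signs}), and for random signs, the Hamiltonian is real in the $a,b$ basis. It therefore keeps the time-reversal symmetry $\sigma_z{\cal K}$ of Eq.~(\ref{H0}), where ${\cal K}$ is complex conjugation. The flux (\ref{flux}) breaks time reversal unless $\phi=0$ or $\pi$. Inversion symmetry is not needed.

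\bigskip
{\bf Nodal Lines and Phase Diagram:} Define the unitary shifts $U_j$ and the transfer operator $K$ by
\be
U_j|\vec r\,\rangle=u_j(\vec r)\,|\vec r+\vec e_j\rangle,\qquad K=t_1U_1+t_2U_2+t_3U_3 .
\ee
The block of ${\cal H}$ that takes $a$ amplitudes to $b$ amplitudes is $K-1$. The bulk is thus gapless exactly when $1$ lies in the spectrum of $K$.

The flux (\ref{flux}) can be solved at zero energy. With $\omega=e^{i\phi}$, acting on $|\vec r\,\rangle$ shows that $U_jU_i=\omega U_iU_j$ for all $i<j$. Potter's identity \cite{Potter} states that $(X+Y)^q=X^q+Y^q$ if $YX=\omega XY$ and $\omega$ is a primitive $q$th root of unity. Apply it with $X=t_1U_1+t_2U_2$ and $Y=t_3U_3$, and then to $X$ itself. For $\phi=2\pi p/q$ this gives
\be
K^q=t_1^qU_1^q+t_2^qU_2^q+t_3^qU_3^q . \label{Kq}
\ee
The operators $U_j^q$ are ordinary translations by $q\vec e_j$, multiplied by $1$, $(-1)^{q-1}$ and $1$ respectively. So $K^q$ moves an in-plane plane wave down by $q$ layers and multiplies it by
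\be
\lambda_q(k_x,k_y)=t_1^q+(-1)^{q-1}t_2^q\,e^{-iqk_x}+t_3^q\,e^{-iqk_y}. \label{lambda}
\ee
Surface states exist where $|\lambda_q|<1$. The spectrum of $K$ is invariant under rotations, since $e^{i\theta n}Ke^{-i\theta n}=e^{i\theta}K$. The nodal lines therefore project onto the curves $|\lambda_q|=1$.

Up to a rescaling and a shift of momentum, Eq.~(\ref{lambda}) is the zero-flux expression with $(J,t)$ replaced by $(J^q,t^q)$. The six phases of Ref.~\cite{ND} reappear, with the critical lines
\be
J^q+2t^q=1,\qquad J=1,\qquad J^q-2t^q=\pm1 .
\ee
As $q$ grows, Phase I expands from a triangle of area $1/4$ to the unit square. The square contains all of the former Phase II and the part of Phase III with $t<1$. Table~\ref{tab} compares the different patterns.

The simplest pattern already gives a sizeable gap. For $\phi=\pi$, which has the same fluxes as $P=2$, the $U_j$ anticommute. The Bloch matrix of $K$ can then be written as $\sum_jt_jz_j\sigma_j$, with three independent phases $z_j$. The two positive energies satisfy
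\be
E_+^2+E_-^2=2(1+R_2^2),\qquad E_+E_-=\Big|1-\sum_jt_j^2z_j^2\Big| .
\ee
For $R_2<1$ the least value of the product is $1-R_2^2$, so $\min E_-=1-R_2$. At $J=t=1/2$, a nodal line semimetal in Ref.~\cite{ND}, the flat band is now complete and lies $1-\sqrt3/2\approx0.13$ away from the bulk bands.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Bond phases & Complete flat band for & On the line $J=t$ & Real hoppings\\
\hline
constant \cite{ND,TM} & $J+2t<1$ & $t<1/3$ & yes\\
random signs & $J^2+2t^2<1$ & $t<3^{-1/2}\approx0.58$ & yes\\
signs, $P=4$ & $J^4+2t^4<1$ & $t<3^{-1/4}\approx0.76$ & yes\\
signs, $P=8$ & $J^8+2t^8<1$ & $t<3^{-1/8}\approx0.87$ & yes\\
signs, $P=\infty$ & $J<1,\ t<1$ & $t<1$ & yes\\
flux $2\pi p/q$ & $J^q+2t^q<1$ & $t<3^{-1/q}$ & only for $q\le2$\\
\hline
\end{tabular}
\caption{Regions in which the flat band is proved to be complete. No pattern improves on $P=\infty$, and no pattern with $q$ cells improves on the last row.}
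\label{tab}
\end{table}

\bigskip
{\bf Surface States:} Let $\psi_n$ be the $a$ amplitudes in layer $n$ of the semi-infinite sample. At zero energy they obey $\psi_{n+1}=K\psi_n$. The solution that starts from a single top site $\vec r$ is therefore
\be
|\Psi_{\vec r}\rangle=\sum_{N\ge0}K^N|\vec r\,\rangle,\qquad
\|\Psi_{\vec r}\|^2=\sum_{N\ge0}\big\|K^N|\vec r\,\rangle\big\|^2 . \label{Psi}
\ee
The flat band is complete exactly when all these norms are finite.

A matrix element of $K^N$ is a sum over directed paths with steps $\vec e_1,\vec e_2,\vec e_3$. Such sums are familiar from hopping conduction, both with random signs \cite{NSS} and in a magnetic field \cite{Medina,LinNori}. For constant phases, all paths between two sites add up to a multinomial coefficient \cite{TM}, and this is why the sum $t_1+t_2+t_3$ appears. The signs (\ref{signs}) make almost all paths cancel. We show in the Appendix that they give
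\be
\|K^N\|\ \le\ (1+N/2)^4\,R_P^{\,N}. \label{main}
\ee

Now suppose, for any pattern, that
\be
E_g^{-1}\equiv\sum_{N\ge0}\|K^N\|<\infty . \label{Eg}
\ee
The flat band is then complete by Eq.~(\ref{Psi}). Also $\|(1-K)^{-1}\|\le E_g^{-1}$, so the bulk has no spectrum in $|E|<E_g$. In the semi-infinite sample every $b$ site keeps its four neighbours. The $b$ block of ${\cal H}^2$ is thus the restriction of $(1-K)(1-K)^\dagger$ to $n\ge1$, and is at least $E_g^2$. The $a$ and $b$ blocks of ${\cal H}^2$ have the same non-zero spectrum. Hence the flat band is the only spectrum in $|E|<E_g$.

Since $(N+2)^3\le(N+1)(N+3)(N+4)$, Eq.~(\ref{main}) gives, for $R_P<1$,
\be
E_g^{-1}\le\frac32\sum_{N\ge0}\binom{N+4}{4}R_P^{\,N}=\frac{3}{2(1-R_P)^5},
\ee
which is result (A).

In a slab, take any amplitudes $\psi_0$ on the top layer and put $\Psi=\sum_{N<L_z}K^N\psi_0$. Then $\|{\cal H}\Psi\|=\|K^{L_z}\psi_0\|\le\|K^{L_z}\|\,\|\Psi\|$. The same holds at the bottom surface, on the $b$ sites, with $K^\dagger$ in place of $K$. Both surfaces thus carry the flat band, with a splitting exponentially small in $L_z$. Finally, scaling all $t_j$ to zero preserves Eq.~(\ref{Eg}) and ends at decoupled interlayer dimers. The enlarged region is therefore adiabatically connected to Phase I.

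\bigskip
{\bf Discussions:} We have determined how far bond phases can extend the complete surface flat band of Eq.~(\ref{H0}). The answer is $J^q+2t^q<1$ for a unit cell of $q$ cells, and $\max(J,t)<1$ without restriction. The full region is reached with real hoppings, and each of its points is reached by a periodic real pattern, because $R_P\to R_\infty$. This is relevant to the pairing mechanism of Ref.~\cite{Kopnin}, which an orbital magnetic field would frustrate.

The construction also has a consequence in two dimensions. For $t_3=0$, Eq.~(\ref{H}) splits into honeycomb lattices, and a sign pattern is a vortex sector of Kitaev's model. On the basis of small unit cells, Ref.~\cite{Lahtinen} placed the boundary of the gapped phase at $J_x=J_y\le2^{-1/2}J_z$ for all vortex sectors. Result (A) gives sectors that stay gapped for $J_x=J_y<2^{-1/P}J_z$, so that limit does not hold in general.

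As in Ref.~\cite{ND}, the fermions do not interact and exact flatness relies on sublattice symmetry. The signs are imposed, and we do not claim that a material would select them spontaneously. The gap bound (\ref{gap}) is not claimed to be sharp. It would be interesting to find the largest possible gap at given $J$ and $t$, and to compute the superconducting properties of these bands.

\section*{Appendix}

{\bf Cancellation of paths in two dimensions:} For $\alpha,\beta\ge0$, let $T_n$ act on a chain by
\[
T_n|x\rangle=\alpha|x\rangle+\beta\,s(n,x)\,|x+1\rangle .
\]
A {\em block} is a set of layers $mL\le n<(m+1)L$, with $L$ a power of two and $m$ any integer. We claim that for $L\le P$ only the two straight paths survive across a block:
\be
T_{(m+1)L-1}\cdots T_{mL}=\alpha^L+\beta^LW^{(L)}_m,\qquad
W^{(L)}_m|x\rangle=\Big[\prod_{i=0}^{L-1}s(mL+i,x+i)\Big]|x+L\rangle . \label{block}
\ee
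For $L=1$ this is the definition of $T_n$. Assume it for some $L<P$. If $2mL\le n<(2m+1)L$, adding $L$ to $n$ changes the parity of $\lfloor n/L\rfloor$. It leaves the parity of $\lfloor n/L'\rfloor$ unchanged for every other power of two $L'$. Hence $s(n+L,x)=-s(n,x)$ when $L$ divides $3x+1$, and $s(n+L,x)=s(n,x)$ otherwise. Exactly one of any $L$ consecutive values of $x$ is of the first kind. Therefore $W^{(L)}_{2m+1}=-W^{(L)}_{2m}$, and the cross terms cancel in
\[
\big(\alpha^L+\beta^LW^{(L)}_{2m+1}\big)\big(\alpha^L+\beta^LW^{(L)}_{2m}\big)=\alpha^{2L}+\beta^{2L}W^{(2L)}_m .
\]
This proves Eq.~(\ref{block}) by induction.

Let $\|X\|_*$ be the supremum of the absolute row sums and absolute column sums of $X$. This norm is submultiplicative, and it bounds the operator norm by Schur's test. Put $\mu=(\alpha^P+\beta^P)^{1/P}$, or $\mu=\max(\alpha,\beta)$ for $P=\infty$. A block with $L\le P$ has norm $\alpha^L+\beta^L\le2\mu^L$. A longer block is a product of blocks of length $P$, each of norm $\mu^P$. So every block has norm at most $2\mu^L$.

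Consider now any $N$ consecutive layers $n,\ldots,n+N-1$. Among the integers $n,\ldots,n+N$, let $c$ be the one divisible by the highest power of two, taking $c=0$ if it occurs. That power exceeds both $N_1=c-n$ and $N_2=n+N-c$, since otherwise adding it to $c$ or subtracting it would give a better choice. The binary expansions of $N_1$ and $N_2$ then cut the layers on either side of $c$ into blocks, with the longest next to $c$. An integer $N_i$ with $\nu_i$ binary ones satisfies $2^{\nu_i}\le N_i+1$. Thus
\be
\|T_{n+N-1}\cdots T_n\|_*\le(N_1+1)(N_2+1)\,\mu^N\le(1+N/2)^2\mu^N . \label{2D}
\ee
The matrix element of this product from $x$ to $x'$ is $\alpha^{N-(x'-x)}\beta^{x'-x}g(n,x;n+N,x')$. Here $g$ is the signed number of paths, which does not depend on $\alpha$ and $\beta$.

\bigskip\noindent
{\bf Cancellation of paths in three dimensions:} A path from $\vec r=(x,y,n)$ to $\vec r\,'=(x',y',n')$, with $n'=n+N$, has $m_3=y'-y$ steps $\vec e_3$, $m_2=x'-x$ steps $\vec e_2$, and $m_1=N-m_2-m_3$ steps $\vec e_1$. It is specified by two independent choices.

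The first is the position of the steps $\vec e_3$ among the $N$ steps. This is a path in the $(n,y)$ plane, and it fixes all the factors $u_3=s(n,y)$. The second is the order of the remaining steps. Since $\vec e_3$ changes neither $n-y$ nor $x$, this is a path in the $(n-y,x)$ plane, and it fixes all the factors $u_2=s(n-y,x)$. The sum over paths therefore factorises:
\be
\langle\vec r\,'|K^N|\vec r\,\rangle=t_1^{m_1}t_2^{m_2}\,g(n-y,x;n'-y',x')\;\times\;t_3^{m_3}\,g(n,y;n',y').
\ee
Sum the absolute value over $x'$, using Eq.~(\ref{2D}) with $(\alpha,\beta)=(t_1,t_2)$. The first factor contributes at most $(1+N/2)^2\mu_{12}^{N-m_3}$, where $\mu_{12}$ is the corresponding value of $\mu$. Next sum over $y'$, using Eq.~(\ref{2D}) with $(\alpha,\beta)=(\mu_{12},t_3)$, for which $\mu=R_P$. The total is at most $(1+N/2)^4R_P^N$. Summing over $x$ and then $y$ at fixed $\vec r\,'$ gives the same bound. This proves Eq.~(\ref{main}).

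\bigskip\noindent
{\bf Limits on the flat-band region:} Only one path leads from $\vec r$ to $\vec r+N\vec e_j$. Hence $\|K^N|\vec r\,\rangle\|\ge t_j^N$ for any phases, and the norm in Eq.~(\ref{Psi}) diverges unless $R_\infty<1$. This is the first part of (B).

Let the phases now be periodic under a sublattice $\Lambda$ of index $q$ in $\mathbb Z^3$. On $\Lambda$-periodic functions, $U_j$ acts as a $q\times q$ unitary matrix $V_j$. For $\vec k=(k_x,k_y)$, define
\[
K(\vec k)=t_1V_1+t_2e^{-ik_x}V_2+t_3e^{-ik_y}V_3 ,
\]
with spectral radius $\rho(\vec k)$ and determinant $D(\vec k)$. Clearly $\rho^q\ge|D|$.

Let $h$ be the least positive layer component of a vector of $\Lambda$. According to $n$ modulo $h$, the $q$ classes of cells fall into $h$ groups of $d=q/h$ classes, and $K(\vec k)$ maps each group to the next. So $K(\vec k)^h$ is block diagonal. Its blocks are cyclic rearrangements of one product of square matrices, and have the same eigenvalues. In particular, the block $M(\vec k)$ belonging to the top layer has spectral radius $\rho^h$.

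Choose $d$ inequivalent top sites $\vec r$. The entries of $M(\vec k)^m$ are Fourier series whose coefficients are the amplitudes of $K^{mh}|\vec r\,\rangle$. Parseval's identity then gives
\be
\sum_{\vec r}\|\Psi_{\vec r}\|^2\ \ge\ \sum_{m\ge0}\int\!\frac{d^2k}{(2\pi)^2}\,{\rm tr}\big[(M^m)^\dagger M^m\big]\ \ge\ \int\!\frac{d^2k}{(2\pi)^2}\sum_{m\ge0}\rho(\vec k)^{2mh}. \label{pars}
\ee

To bound $D$ we average over roots of unity, as in Visser's inequality for polynomials \cite{Visser}. The determinant is a polynomial of total degree at most $q$ in $e^{-ik_x}$ and $e^{-ik_y}$. Averaging over shifts of $k_x$ and $k_y$ by multiples of $2\pi/q$ keeps only the terms in which both exponents are divisible by $q$. There are three such terms:
\be
\frac1{q^2}\sum_{l,l'=0}^{q-1}D\Big(k_x+\frac{2\pi l}q,\,k_y+\frac{2\pi l'}q\Big)
=t_1^q\det V_1+t_2^qe^{-iqk_x}\det V_2+t_3^qe^{-iqk_y}\det V_3 . \label{avg}
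\ee
We can choose $\vec k$ so that they have the same phase. Since $|\det V_j|=1$, it follows that $\max|D|\ge R_q^q$.

Suppose that $R_q\ge1$. The smooth function $|D|^2$ is then at least $1$ at its maximum $\vec k_0$. Near this point, for some $C>0$,
\[
\rho^{2h}\ge|D|^{2/d}\ge\min(1,|D|^2)\ge1-C|\vec k-\vec k_0|^2 .
\]
The last integrand in Eq.~(\ref{pars}) is thus at least $1/(C|\vec k-\vec k_0|^2)$, whose integral diverges in two dimensions. The flat band is not complete, and (B) is proved.

\bigskip\noindent
{\bf Uniform flux:} For $\phi=2\pi p/q$, the phases (\ref{flux}) depend only on $n-y$ modulo $q$, so the unit cell has $q$ cells. Eq.~(\ref{Kq}) gives $\|K^q\|\le R_q^q$, and Eq.~(\ref{Eg}) holds for $R_q<1$. The converse follows from (B).

For irrational $\phi/2\pi$ we use the general form of Potter's identity \cite{Potter}. If $YX=\omega XY$, then $(X+Y)^N=\sum_m\binom Nm_{\!\omega}X^{N-m}Y^m$. The Gaussian binomial $\binom Nm_{\!\omega}$ equals, up to a phase, the coefficient of $z^m$ in $\prod_{i=0}^{N-1}(1+\omega^iz)$.

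The function $\ln|1+z|$ has mean zero on the unit circle. For any $\epsilon>0$ it therefore lies below a continuous function of mean less than $\epsilon$. Averages of a continuous function along an irrational rotation converge uniformly to its mean. Hence the product is at most $C_\epsilon e^{\epsilon N}$ in modulus on $|z|=1$, and so is each of its coefficients. Expanding $K^N$ by two uses of the identity gives at most $(N+1)^2$ terms, so that
\[
\|K^N\|\le(N+1)^2\,C_\epsilon^2\,e^{2\epsilon N}R_\infty^N .
\]
If $R_\infty<1$, a small enough $\epsilon$ yields Eq.~(\ref{Eg}). Together with (B), this proves (C).

\bigskip\noindent
{\bf Orientation of the flux:} On the honeycomb lattice every flux of denominator $q$ gives the same region \cite{Esaki}. In three dimensions the orientation matters. Let $q$ be an odd prime and $\omega=e^{2\pi i/q}$. Consider a pattern of $q$ cells with uniform fluxes $f_1,f_2,f_3$, defined modulo $q$ by
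\[
U_2U_3=\omega^{f_1}U_3U_2,\qquad U_3U_1=\omega^{f_2}U_1U_3,\qquad U_1U_2=\omega^{f_3}U_2U_1 .
\]
{\em Its flat band is complete throughout $R_q<1$ if and only if no $f_j$ vanishes and two of them add up to zero, modulo $q$.}

If the condition holds, say with $f_1+f_2\equiv0$, then $X=t_1U_1+t_2U_2$ obeys $XU_3=\omega^{f_1}U_3X$. Eq.~(\ref{Kq}) and completeness follow as before.

Conversely, assume completeness throughout $R_q<1$. Eq.~(\ref{pars}) and the continuity of $\rho$ give $\rho\le1$ there. By scaling, $\rho(\vec k)\le R_q$ for all $t_j$ and $\vec k$. Absorb constant phases so that $\det V_j=1$, and put $F=\sum_jt_jV_j$. At $\vec k=0$ the average (\ref{avg}) equals $R_q^q$, while each term has modulus at most $R_q^q$. Each term must therefore equal $R_q^q$. So $\det F=t_1^q+t_2^q+t_3^q$, and every eigenvalue of $F$ has modulus $R_q$. This polynomial is irreducible, since it defines a non-singular projective curve. We draw three conclusions.

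(i) No $f_j$ vanishes. If, say, $V_1$ and $V_2$ commuted, then at $t_3=0$ we would have $\max\rho=t_1+t_2>R_q$ for $t_1,t_2>0$.

(ii) The sum $f_1+f_2+f_3$ does not vanish. Otherwise $V_1^{-1}V_2$ and $V_1^{-1}V_3$ would commute, and $\det F$ would split into linear factors.

(iii) We have ${\rm tr}\,F^N=0$ for $0<N<q$. To see this, let $c_N$ be the $N$th elementary symmetric function of the eigenvalues, which is a polynomial in the $t_j$. Each eigenvalue $\zeta$ obeys $\bar\zeta=R_q^2/\zeta$, so $\bar c_N\det F=R_q^{2N}c_{q-N}$. If $c_N$ were not identically zero, $(\det F)^{2N}$ would be the $q$th power of a rational function. Irreducibility would then force $q$ to divide $2N$, which is impossible. So these $c_N$ vanish, and Newton's identities give the claim.

Now fix $0<l<q$. Let $m_j\in\{1,\ldots,q-1\}$ be the residue of $lf_j$, and put $N=m_1+m_2+m_3$. The matrix $V_1^{m_1}V_2^{m_2}V_3^{m_3}$ commutes with all the $V_j$. It is a scalar, because by (i) the matrices $V_1,V_2$ act irreducibly in dimension $q$. The coefficient of $t_1^{m_1}t_2^{m_2}t_3^{m_3}$ in ${\rm tr}\,F^N$ is thus a non-zero constant times a sum of $N!/(m_1!\,m_2!\,m_3!)$ powers of $\omega$.

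For prime $q$, such a sum can vanish only if the number of terms is divisible by $q$. This fails for $N<q$, so (iii) gives $N\ge q$. By (ii), $N\ne q$. Hence $N>q$ for every $l$. The terminal lemma \cite{White,MS} states that if $f_1,f_2,f_3$ are prime to $q$, and the residues of $lf_1,lf_2,lf_3$ add up to more than $q$ for every $0<l<q$, then two of the $f_j$ have a sum divisible by $q$. This completes the proof.

\bigskip\noindent
{\bf Surface states with disorder:} For (D) we use the usual second-moment calculation for directed paths \cite{NSS}. A directed path uses each bond at most once, so the product of the signs of two different paths averages to zero. Only the diagonal terms remain, and
\[
\overline{\big\|K^N|\vec r\,\rangle\big\|^2}=R_2^{2N},\qquad \overline{\|\Psi_{\vec r}\|^2}=\frac1{1-R_2^2}\quad(R_2<1).
\]
There are countably many top sites, so with probability one all the $\Psi_{\vec r}$ are normalisable. No bulk gap is claimed in this case.

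The gapped patterns need no fine tuning. Suppose Eq.~(\ref{Eg}) holds, and change the four bonds arbitrarily from cell to cell, by at most $\delta_0,\ldots,\delta_3$ respectively, with $\delta=\sum_j\delta_j<E_g$. This replaces $1-K$ by $1-K+G$, where $\|G\|\le\delta$ and $G$ never lowers $n$. On the half-space $n\ge0$, the operator $1-K$ has an inverse of norm at most $E_g^{-1}$, so $1-K+G$ is invertible there too. For a top site $\vec r$, the normalisable state $(1-K+G)^{-1}|\vec r\,\rangle$ solves the zero-energy equations for $n\ge1$, and in the top layer it is non-zero only at $\vec r$. The flat band thus stays complete and exactly flat, with a gap of at least $E_g-\delta$.

Finally, let the interlayer hopping take independent, identically distributed values $w_n>0$ in successive layers, with $\overline{|\ln w|}$ finite. The $N$th term of $|\Psi_{\vec r}\rangle$ is then divided by $w_1\cdots w_N$. For $P=\infty$ we have
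\[
R_\infty^N\le\big\|K^N|\vec r\,\rangle\big\|\le(1+N/2)^4R_\infty^N .
\]
By the law of large numbers, the flat band is almost surely complete for $R_\infty<\exp\overline{\ln w}$, and incomplete for $R_\infty>\exp\overline{\ln w}$. This is the geometric-mean criterion known for disordered chiral chains \cite{Mondragon}. For $w$ uniform between $0.9$ and $1.1$, the distribution used in Ref.~\cite{ND}, the threshold for $\max(J,t)$ is about $0.998$.

\begin{thebibliography}{99}
\bibitem{Burkov} A. A. Burkov, M. D. Hook and L. Balents, Phys. Rev. B {\bf 84}, 235126 (2011).
\bibitem{Kopnin} N. B. Kopnin, T. T. Heikkil\"a and G. E. Volovik, Phys. Rev. B {\bf 83}, 220503 (2011).
\bibitem{ND} P. Nandi and S. Dasgupta, {\em Topological materials with extensive flat-band surface states}, arXiv:2308.06033.
\bibitem{TM} R. Takahashi and S. Murakami, {\em Completely flat bands and fully localized states on surfaces of anisotropic diamond-lattice models}, arXiv:1304.7592.
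\bibitem{Esaki} K. Esaki, M. Sato, M. Kohmoto and B. I. Halperin, {\em Zero modes, energy gap, and edge states of anisotropic honeycomb lattice in a magnetic field}, arXiv:0906.5027.
\bibitem{Pachos} J. K. Pachos, Ann. Phys. {\bf 322}, 1254 (2007).
\bibitem{Lahtinen} V. Lahtinen, G. Kells, A. Carollo, T. Stitt, J. Vala and J. K. Pachos, {\em Spectrum of the non-abelian phase in Kitaev's honeycomb lattice model}, arXiv:0712.1164.
\bibitem{SG} M. Serra-Garcia {\em et al.}, Nature {\bf 555}, 342 (2018).
\bibitem{Peterson} C. W. Peterson, W. A. Benalcazar, T. L. Hughes and G. Bahl, Nature {\bf 555}, 346 (2018).
\bibitem{Potter} H. S. A. Potter, Amer. Math. Monthly {\bf 57}, 321 (1950); M.-P. Sch\"utzenberger, C. R. Acad. Sci. Paris {\bf 236}, 352 (1953).
\bibitem{NSS} V. L. Nguyen, B. Z. Spivak and B. I. Shklovskii, Sov. Phys. JETP {\bf 62}, 1021 (1985).
\bibitem{Medina} E. Medina, M. Kardar, Y. Shapir and X. R. Wang, Phys. Rev. Lett. {\bf 64}, 1816 (1990).
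\bibitem{LinNori} Y.-L. Lin and F. Nori, Phys. Rev. Lett. {\bf 76}, 4580 (1996).
\bibitem{Visser} C. Visser, {\em A simple proof of certain inequalities concerning polynomials}, Indag. Math. {\bf 7}, 81 (1945).
\bibitem{White} G. K. White, {\em Lattice tetrahedra}, Canad. J. Math. {\bf 16}, 389 (1964).
\bibitem{MS} D. R. Morrison and G. Stevens, {\em Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. {\bf 90}, 15 (1984).
\bibitem{Mondragon} I. Mondragon-Shem, T. L. Hughes, J. Song and E. Prodan, Phys. Rev. Lett. {\bf 113}, 046802 (2014).
\end{thebibliography}

\end{document}
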